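\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cone}{cone}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of Asymptotic Efficiency in Importance Sampling\\ for Wrong Exit Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Song and Fellouris gave a condition under which a small mixture of exponential tilts is asymptotically efficient for the probability that a light-tailed random walk enters one of many rare convex regions before a target region. Their proof relies on a sample path large deviations theorem and on Collamore's theory of hitting probabilities and their simulation. We prove their theorem, under the same hypotheses, from one separation lemma, Wald's likelihood ratio identity and the strong law of large numbers. No large deviations theorem is used. Their necessary condition for efficiency then follows from H\"older's inequality, without their additional assumption on the regions.
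\end{abstract}

\section{Introduction}

\citet{siegmund} showed that the error probability of a sequential probability ratio test can be simulated efficiently with a single exponential change of measure. When $d$ hypotheses are tested together, the test statistics form a random walk in $\bR^d$, and each pattern of wrong decisions corresponds to its own exit region. There may be $2^d-1$ such regions, which is too many to give each its own change of measure.

The main theorem of \citet{SF}, henceforth SF, shows that this can often be avoided. It is enough to mix the optimal tilts of a few regions with auxiliary tilts that control the second moment on all the others. The purpose of this paper is to give a short and self-contained proof of that theorem.

\subsection{Problem description}

Let $X_1,X_2,\ldots$ be i.i.d.\ random vectors in $\bR^d$ with law $\mu$, and put $S_0=0$ and $S_n=X_1+\cdots+X_n$. We are given disjoint open sets $W^0,W^1,\ldots,W^J$. The sets $W^1,\ldots,W^J$ are convex, while $W^0$ may be non-convex or empty. For $b>0$ and $[J]:=\{1,\ldots,J\}$, let
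\[
\tau_b^j:=\inf\{n\ge 0: S_n\in bW^j\}\quad (0\le j\le J),\qquad \tau_b^*:=\min_{j\in[J]}\tau_b^j .
\]
A \emph{wrong exit} is the event $A_b:=\{\tau_b^*<\tau_b^0\}$. It is the disjoint union of the events
\[
A_b^j:=A_b\cap\{\tau_b^*=\tau_b^j\},\qquad j\in[J].
\]
The problem is to decide when a finite mixture of exponential tilts gives an unbiased estimator of $\Pro(A_b)$ whose second moment has, as $b\to\infty$, the same exponential rate as $\Pro(A_b)^2$.

\subsection{Literature review}\label{sec:lit}

The use of a supporting hyperplane to attach a tilt to a convex set is classical; see \citet{ney}. Mixtures of such tilts were proposed by \citet{sadowsky}, and \citet{glasserman} showed that the tilt of the most likely region alone may be inefficient. Related efficiency criteria appear in \citet{dieker}, and sharper second moment bounds, under further regularity conditions, in \citet{chan}.

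The main theorem of SF is their Theorem~3.4. Its proof, which is the only one we know, imports four results:
\begin{itemize}
\item the decay rate of hitting probabilities, from \citet{col96};
\item the positivity of that rate, from \citet{colthesis};
\item the optimal tilts and a second moment bound, both obtained by \citet{col02} for Markov additive processes;
\item a sample path large deviations lower bound of \citet{borovkov}, used to keep the walk in a tube that avoids the other regions.
\end{itemize}

The closest earlier arguments to ours are in Appendix~A of SF. There, the \emph{hitting} probability of a \emph{single} region is treated by elementary means, under the extra assumption that $\{\Lambda\le0\}$ is \emph{bounded}, where $\Lambda$ is the cumulant generating function of $X_1$. This assumption fails, for instance, whenever a coordinate of $X_1$ is nonnegative. We borrow three things from that appendix: the combination of a Lagrange multiplier with the strong law, the auxiliary tilt $\alpha-\gamma$ in the second moment bound, and the convexity bound behind \eqref{eq:V2I}.

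\subsection{Contributions and organization}

The theorems below are due to SF. What is new is in the proofs.

\smallskip\noindent\textbf{(i).}
One separation lemma, a special case of Fenchel duality that we prove in a few lines, produces every tilt that is needed. Applied to a region, it gives the optimal tilt and the second moment bound. Applied to a small ball, it gives the tilt for the lower bound. Thus we need neither Collamore's results nor the boundedness of $\{\Lambda\le 0\}$.

\smallskip\noindent\textbf{(ii).}
No tube estimate is needed. A walk whose drift lies in the open cone over $W^j$ has only finitely many points outside that cone. For large $b$, it therefore never meets any of the other dilated regions.

\smallskip\noindent\textbf{(iii).}
SF prove their necessary condition (their Theorem~3.5) through five lemmas on the tilted walk, under an additional geometric assumption. We obtain it from one application of H\"older's inequality, without that assumption. We also point out a small correction to its statement for degenerate walks.

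\smallskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains the tools, Section~\ref{sec:main} the statements, and Section~\ref{sec:conc} some closing remarks. The complete proofs are in Appendices~\ref{app:A}--\ref{app:C}.

\smallskip\noindent\textbf{Notations.}
We write $B(x,r)$ for an open Euclidean ball, $\overline W$ for the closure of $W$, and $\cone(W):=\{tx:t>0,\ x\in W\}$. The support function of $D\subset\bR^d$ is $\sigma_D(x):=\sup_{\alpha\in D}\alpha\cdot x$, with $\sup\emptyset=-\infty$. Finally, $\dom(f):=\{f<\infty\}$ and $\Exp[Y;A]:=\Exp[Y\mathbf 1_A]$.

\section{Exponential Tilting and Separation}\label{sec:prelim}

This section lists the textbook facts that we use and states the separation lemma.

\subsection{Exponential tilting}

Let $\Lambda(\theta):=\log\Exp[e^{\theta\cdot X_1}]$ and $\Lambda^*(x):=\sup_\theta\{\theta\cdot x-\Lambda(\theta)\}$. For $\theta\in\dom(\Lambda)$, let $\Pro_\theta$ be the measure on sequence space under which the $X_n$ are i.i.d.\ with law $\mu_\theta(dx):=e^{\theta\cdot x-\Lambda(\theta)}\mu(dx)$. The function $\Lambda$ is convex and lower semicontinuous. In the interior of its domain it is smooth, with $\nabla\Lambda(\theta)=\Exp_\theta[X_1]$ \citep[Chapters 1 and 2]{brown}.

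The density of $\Pro_\theta$ with respect to $\Pro$ on $\cF_n:=\sigma(X_1,\ldots,X_n)$ is
\[
\bL_\theta(n):=\exp\big(\theta\cdot S_n-n\Lambda(\theta)\big).
\]
Summing over the values of a stopping time $T$ gives Wald's likelihood ratio identity:
\begin{equation}\label{eq:wald}
\Exp[\bL_\theta(T);A]=\Pro_\theta(A)\le 1\qquad\text{for }A\in\cF_T\text{ with }A\subset\{T<\infty\}.
\end{equation}
On $A_b$, where $\tau_b^*$ is finite, we abbreviate $\bL_\theta:=\bL_\theta(\tau_b^*)$.

\subsection{Rate functions}

For $\gamma\in\dom(\Lambda)$, consider the closed convex sets
\[
K:=\{\theta:\Lambda(\theta)\le0\},\qquad D_\gamma:=\{\alpha:\Lambda(\gamma)+\Lambda(\alpha-\gamma)\le 0\},
\]
and their support functions $I:=\sigma_K$ and $\cV_\gamma:=\sigma_{D_\gamma}$. The function $I$ is lower semicontinuous and positively homogeneous, and $0\le I\le\Lambda^*$. By convexity, $2\Lambda(\alpha/2)\le\Lambda(\gamma)+\Lambda(\alpha-\gamma)$. Hence $D_\gamma\subset 2K$ and
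\begin{equation}\label{eq:V2I}
\cV_\gamma\le 2I .
\end{equation}

\subsection{A separation lemma}

We use three basic facts of finite-dimensional convex analysis \citep[Sections 11, 13 and 23]{rock}.
\begin{itemize}
\item[(F1)] If a nonempty convex cone $\Gamma$ is disjoint from a nonempty open convex set $U$, then some linear functional is nonpositive on $\Gamma$ and positive on $U$.
\item[(F2)] If $D$ is closed and convex, and $\alpha\cdot x\le\sigma_D(x)$ for all $x$, then $\alpha\in D$.
\item[(F3)] Let $g$ be convex and smooth near $\theta$, with $g(\theta)=0$ and $\nabla g(\theta)\ne0$. If $\theta$ maximizes $\alpha\mapsto\alpha\cdot y$ on $\{g\le0\}$, then $y=\rho\nabla g(\theta)$ for some $\rho\ge0$.
\end{itemize}

The next lemma is a special case of Fenchel's duality theorem \citep[Theorem 31.1]{rock}. Neither of its two sets has to be bounded.

\begin{lemma}\label{lem:sep}
Let $D\subset\bR^d$ be closed and convex, let $W\subset\bR^d$ be open and convex, and let $c\in\bR$. Suppose that $\sigma_D\ge c$ on $W$ and that $\sigma_D(x_0)<\infty$ for some $x_0\in W$. Then there is $\alpha\in D$ such that $\alpha\cdot x\ge c$ for all $x\in\overline W$.
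\end{lemma}
\begin{proof}
See Appendix~\ref{app:A}.
\end{proof}

\section{Importance Sampling for Wrong Exit Probabilities}\label{sec:main}

We work under the three conditions of SF. For some $\delta>0$:
\begin{itemize}
\item[(C1)] $\cone(B(\Exp[X_1],\delta))\cap W^j=\emptyset$ for $j\in[J]$;
\item[(C2)] $\dom(\Lambda)$ is open, and $W^j$ meets the interior of $\cone(\dom(\Lambda^*))$ for $j\in[J]$;
\item[(C3)] the sets $\cone(W^0),\ldots,\cone(W^J)$ are pairwise disjoint, and none of $W^0,\ldots,W^J$ meets $B(0,\delta)$.
\end{itemize}
For $j\in[J]$, nonempty $\cC\subset[J]$ and $\gamma\in\dom(\Lambda)$, put
\[
r_j:=\inf_{x\in W^j}I(x),\qquad r_{\cC}:=\min_{j\in\cC}r_j,\qquad r_*:=\min_{j\in[J]}r_j,\qquad v_j(\gamma):=\inf_{x\in\overline{W^j}}\cV_\gamma(x).
\]

\subsection{Optimal tilts and exponential decay rates}

We first construct the optimal tilts, which SF take from \citet{col02}.

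\begin{lemma}\label{lem:beta}
Assume (C1)--(C3), and let $j\in[J]$. Then $\inf\Lambda<0$ and $0<r_j<\infty$, and there is a unique $\beta^j\in\bR^d$ such that
\[
\Lambda(\beta^j)=0\qquad\text{and}\qquad \beta^j\cdot x\ge r_j\ \text{ for all }x\in W^j.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:beta}.
\end{proof}

Since $\beta^j\in K$, we also have $\beta^j\cdot x\le r_j$ whenever $I(x)\le r_j$. So $\beta^j$ is the vector in Definition~3.1 of SF. The next result is their Theorem~3.1.

\begin{theorem}\label{thm:rate}
Assume (C1)--(C3). Then
\[
\lim_{b\to\infty}\frac1b\log\Pro(A_b^j)=-r_j\quad\text{for }j\in[J],\qquad\text{and}\qquad\lim_{b\to\infty}\frac1b\log\Pro(A_b)=-r_*.
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:rate}.
\end{proof}

\subsection{Sufficient conditions for asymptotic efficiency}

For a nonempty finite set $\Theta\subset\dom(\Lambda)$, define
\[
\Pro_\Theta:=\frac1{|\Theta|}\sum_{\gamma\in\Theta}\Pro_\gamma,\qquad \bL_\Theta:=\frac1{|\Theta|}\sum_{\gamma\in\Theta}\bL_\gamma .
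\]
The estimator $\widehat{\mathbb W}_b(\Theta)$ equals $\bL_\Theta^{-1}$ on $A_b$ and zero elsewhere. By \eqref{eq:wald}, its mean under $\Pro_\Theta$ is $\Pro(A_b)$ and its second moment is
\begin{equation}\label{eq:M}
M_b(\Theta):=\Exp_\Theta\big[\widehat{\mathbb W}_b(\Theta)^2\big]=\Exp\big[\bL_\Theta^{-1};A_b\big].
\end{equation}
Jensen's inequality gives $M_b(\Theta)\ge\Pro(A_b)^2$. The proposal $\Pro_\Theta$ is \emph{asymptotically efficient} if $\log M_b(\Theta)/\log\Pro(A_b)\to2$ as $b\to\infty$. We can now state the main theorem, which is Theorem~3.4 of SF.

\begin{theorem}\label{thm:main}
Assume (C1)--(C3). Let $\cC\subset[J]$ be nonempty, and let $\Theta\subset\dom(\Lambda)$ be finite. Suppose that
\begin{itemize}
\item[(a)] $\beta^j\in\Theta$ for every $j\in\cC$;
\item[(b)] for every $j\in[J]\setminus\cC$, some $\gamma\in\Theta$ satisfies $v_j(\gamma)\ge2r_{\cC}$.
\end{itemize}
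Then $r_*=r_{\cC}$, and $\Pro_\Theta$ is asymptotically efficient, with
\[
\lim_{b\to\infty}\frac1b\log M_b(\Theta)=-2r_*=2\lim_{b\to\infty}\frac1b\log\Pro(A_b).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{remark}
The proof gives $M_b(\Theta)\le J|\Theta|e^{-2br_*}$ for every $b>0$. The choice $\cC=[J]$ shows that the full mixture is efficient. Nothing is lost by excluding $\cC=\emptyset$: then $r_\cC=\infty$, and (b) fails because $v_j(\gamma)\le 2r_j<\infty$.
\end{remark}

\subsection{A necessary condition for asymptotic efficiency}

An efficient mixture must contain the optimal tilted law of every region of minimal rate.

\begin{theorem}\label{thm:nec}
Assume (C1)--(C3). Let $j\in[J]$ satisfy $r_j=r_*$, and let $\Theta\subset\dom(\Lambda)$ be nonempty and finite. If $\mu_\gamma\ne\mu_{\beta^j}$ for all $\gamma\in\Theta$, then
\[
\liminf_{b\to\infty}\frac1b\log M_b(\Theta)>-2r_*.
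\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:nec}.
\end{proof}

Theorem~3.5 of SF also requires their condition (C4). That condition asks that the closures of the cones in (C3) meet only at the origin, and that $W^0$, if nonempty, be convex and satisfy the analogue of (C2).

\begin{remark}
SF state the hypothesis as $\beta^j\notin\Theta$. If $\mu$ is not carried by an affine hyperplane, then $\theta\mapsto\mu_\theta$ is injective and the two hypotheses agree. Otherwise the formulation in terms of laws is needed. For example, let $X_1=(Y,1)$ with $Y\sim N(-1,1)$, and take $J=1$, $W^1=\{x:x_1>1\}$ and $W^0=B((-1,1),1/2)$. Then (C1)--(C4) hold, $\Lambda(\theta)=\theta_1^2/2-\theta_1+\theta_2$, $r_1=2$ and $\beta^1=(2,0)$. The set $\Theta=\{(2,1)\}$ omits $\beta^1$, yet $\Pro_\Theta=\Pro_{\beta^1}$ is asymptotically efficient.
\end{remark}

\section{Conclusions}\label{sec:conc}

Once the tilts are found by separation, each upper bound reduces to a pointwise inequality between likelihood ratios at the exit time, integrated by \eqref{eq:wald}. The only limit theorem in the argument is the strong law, and it is used once. It would be of interest to know whether the same scheme shortens the theory for Markov additive processes, where the likelihood ratios carry eigenfunction factors that need not be bounded.

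\begin{thebibliography}{99}

\bibitem[Borovkov and Mogulskii(2012)]{borovkov}
Borovkov, A.~A. and Mogulskii, A.~A. (2012). Large deviation principles for random walk trajectories.~I. \emph{Theory Probab. Appl.} \textbf{56} 538--561.

\bibitem[Brown(1986)]{brown}
Brown, L.~D. (1986). \emph{Fundamentals of Statistical Exponential Families}. Institute of Mathematical Statistics, Hayward, CA.

\bibitem[Chan and Lai(2007)]{chan}
Chan, H.~P. and Lai, T.~L. (2007). Efficient importance sampling for Monte Carlo evaluation of exceedance probabilities. \emph{Ann. Appl. Probab.} \textbf{17} 440--473.

\bibitem[Collamore(1996a)]{col96}
Collamore, J.~F. (1996a). Hitting probabilities and large deviations. \emph{Ann. Probab.} \textbf{24} 2065--2078.

\bibitem[Collamore(1996b)]{colthesis}
Collamore, J.~F. (1996b). Large deviation techniques for the study of the hitting probabilities of rare sets. PhD thesis.

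\bibitem[Collamore(2002)]{col02}
Collamore, J.~F. (2002). Importance sampling techniques for the multidimensional ruin problem for general Markov additive sequences of random vectors. \emph{Ann. Appl. Probab.} \textbf{12} 382--421.

\bibitem[Dieker and Mandjes(2005)]{dieker}
Dieker, A.~B. and Mandjes, M. (2005). On asymptotically efficient simulation of large deviation probabilities. \emph{Adv. in Appl. Probab.} \textbf{37} 539--552.

\bibitem[Glasserman and Wang(1997)]{glasserman}
Glasserman, P. and Wang, Y. (1997). Counterexamples in importance sampling for large deviations probabilities. \emph{Ann. Appl. Probab.} \textbf{7} 731--746.

\bibitem[Ney(1983)]{ney}
Ney, P. (1983). Dominating points and the asymptotics of large deviations for random walk on $\bR^d$. \emph{Ann. Probab.} \textbf{11} 158--167.

\bibitem[Rockafellar(1970)]{rock}
Rockafellar, R.~T. (1970). \emph{Convex Analysis}. Princeton University Press.

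\bibitem[Sadowsky and Bucklew(1990)]{sadowsky}
Sadowsky, J.~S. and Bucklew, J.~A. (1990). On large deviations theory and asymptotically efficient Monte Carlo estimation. \emph{IEEE Trans. Inform. Theory} \textbf{36} 579--588.

\bibitem[Siegmund(1976)]{siegmund}
Siegmund, D. (1976). Importance sampling in the Monte Carlo study of sequential tests. \emph{Ann. Statist.} \textbf{4} 673--684.

\bibitem[Song and Fellouris(2025)]{SF}
Song, Y. and Fellouris, G. (2025). Efficient importance sampling for wrong exit probabilities over combinatorially many rare regions. arXiv:2509.14596.

\end{thebibliography}

\appendix

\section{Proof for Section~\ref{sec:prelim}}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
The convex cone $\Gamma:=\{(x,t)\in\bR^d\times\bR:\sigma_D(x)\le t\}$ is disjoint from the open convex set $W\times(-\infty,c)$. By (F1), there is $(\alpha,s)\in\bR^d\times\bR$ such that
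\[
\alpha\cdot x\le st\ \text{ on }\Gamma,\qquad \alpha\cdot x>st\ \text{ on }W\times(-\infty,c).
\]
In particular, $s(c-1)<\alpha\cdot x_0\le s\,\sigma_D(x_0)$. Since $\sigma_D(x_0)>c-1$, this forces $s>0$, and we may rescale so that $s=1$. The first inequality now says that $\alpha\cdot x\le\sigma_D(x)$ for all $x$, so $\alpha\in D$ by (F2). The second gives $\alpha\cdot x\ge c$ on $W$, and hence on $\overline W$.
\end{proof}

\section{Proofs regarding the optimal tilts and the decay rates}\label{app:B}

\subsection{Proof of Lemma~\ref{lem:beta}}\label{app:beta}

\begin{proof}
Since $I$ is positively homogeneous and $I\le\Lambda^*$, condition (C2) gives $r_j<\infty$. If $\Lambda(\theta)<0$, then $K$ contains a ball $B(\theta,\eta)$, so by (C3) we have $I(x)\ge\theta\cdot x+\eta\|x\|\ge\theta\cdot x+\eta\delta$ on $W^j$. Therefore
\begin{equation}\label{eq:strict}
\Lambda(\theta)<0\quad\Longrightarrow\quad\inf_{x\in W^j}\theta\cdot x<r_j .
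\end{equation}

\noindent\textbf{Positivity.} By (C1) and (F1), there is $u$ with $u\cdot x>0$ on $W^j$ and $u\cdot x\le0$ on $B(\Exp[X_1],\delta)$. Then $u\cdot\nabla\Lambda(0)=u\cdot\Exp[X_1]<0$, so $\Lambda(\epsilon u)<0$ for small $\epsilon>0$. Taking $\theta=\epsilon u$ in \eqref{eq:strict} gives $r_j>0$.

\smallskip\noindent\textbf{Existence.} Lemma~\ref{lem:sep}, with $(D,W,c)=(K,W^j,r_j)$, gives $\beta\in K$ with $\beta\cdot x\ge r_j$ on $W^j$. By \eqref{eq:strict}, $\Lambda(\beta)=0$.

\smallskip\noindent\textbf{Uniqueness.} If $\beta'$ has the same two properties, then $\Lambda((\beta+\beta')/2)=0$, by convexity and \eqref{eq:strict}. Hence $\Exp[(e^{\beta\cdot X_1/2}-e^{\beta'\cdot X_1/2})^2]=0$, so $w:=\beta-\beta'$ satisfies $w\cdot X_1=0$ almost surely. Then $\Lambda(tw)=0$ for all $t\in\bR$, and so $\dom(\Lambda^*)\subset\{x:w\cdot x=0\}$. By (C2), the cone over this domain has an interior point. Thus $w=0$.
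\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

\begin{proof}
The second limit follows from the first by summing over $j$. Fix $j\in[J]$.

\smallskip\noindent\textbf{Upper bound.} On $A_b^j$ we have $\bL_{\beta^j}\ge e^{br_j}$, so \eqref{eq:wald} gives $\Pro(A_b^j)\le e^{-br_j}$.

\smallskip\noindent\textbf{Lower bound.} Fix $a>r_j$, and choose $x\in W^j$ with $I(x)<a$.

\smallskip\noindent\emph{Step 1: a tilt whose drift points into $W^j$.}
Let $U$ be an open ball centered at $x$ with $\overline U\subset W^j$, and let $y$ minimize the lower semicontinuous function $I$ on $\overline U$. Lemma~\ref{lem:sep}, with $(D,W,c)=(K,U,I(y))$, gives $\theta\in K$ with $\theta\cdot y\ge I(y)$. In other words, $\theta$ maximizes $\alpha\mapsto\alpha\cdot y$ on $K$.

Since $y\ne0$, the point $\theta$ is not interior to $K$, so $\Lambda(\theta)=0$. Since $\Lambda$ is convex and $\inf\Lambda<0$, we have $\nabla\Lambda(\theta)\ne0$. By (F3), there is $\rho>0$ such that
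\[
\rho\,\Exp_\theta[X_1]=y\in W^j,\qquad\text{and moreover}\qquad \theta\cdot y=I(y)<a .
\]

\noindent\emph{Step 2: the strong law.}
Put $n:=\lceil\rho b\rceil$ and
\[
G_b:=\big\{S_n\in bW^j,\ \theta\cdot S_n<ab\big\}\cap\big\{S_k\in\cone(W^j)\cup B(0,b\delta)\text{ for all }k\le n\big\}\in\cF_n .
\]
By (C3), the set $\cone(W^j)\cup B(0,b\delta)$ is disjoint from $bW^i$ for every $i\in\{0,\ldots,J\}\setminus\{j\}$. Hence $G_b\subset A_b^j$.

Under $\Pro_\theta$, almost surely $S_k/k\to y/\rho$. Fix a path on which this holds. Then $S_n/b\to y$, so the first event in the definition of $G_b$ occurs for all large $b$. Also, $y/\rho$ lies in the open set $\cone(W^j)$, so only finitely many points $S_k$ lie outside this cone. These points belong to $B(0,b\delta)$ for all large $b$, and then the second event occurs as well. Consequently $\Pro_\theta(G_b)\to1$.

Finally, since $\Lambda(\theta)=0$,
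\[
\Pro(A_b^j)\ge\Pro(G_b)=\Exp_\theta\big[e^{-\theta\cdot S_n};G_b\big]\ge e^{-ab}\,\Pro_\theta(G_b).
\]
Thus $\liminf_{b\to\infty}b^{-1}\log\Pro(A_b^j)\ge-a$, and we let $a\downarrow r_j$.
\end{proof}

\section{Proofs regarding importance sampling}\label{app:C}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
For each $j\in[J]$, there are $\gamma\in\Theta$ and $\alpha\in D_\gamma$ such that $\alpha\cdot x\ge2r_{\cC}$ on $W^j$. Indeed, if $j\in\cC$, take $\gamma=\beta^j$ and $\alpha=2\beta^j$. If $j\notin\cC$, take $\gamma$ from (b) and apply Lemma~\ref{lem:sep} with $(D,W,c)=(D_\gamma,W^j,2r_{\cC})$. Its finiteness hypothesis holds by \eqref{eq:V2I}, because $r_j<\infty$.

By the definition of $D_\gamma$, we have $\alpha-\gamma\in\dom(\Lambda)$ and, on $A_b^j$,
\[
|\Theta|\,\bL_\Theta\,\bL_{\alpha-\gamma}\ \ge\ \bL_\gamma\,\bL_{\alpha-\gamma}
=\exp\Big(\alpha\cdot S_{\tau_b^*}-\tau_b^*\big[\Lambda(\gamma)+\Lambda(\alpha-\gamma)\big]\Big)\ \ge\ e^{2br_{\cC}}.
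\]
Hence, by \eqref{eq:wald},
\[
\Exp\big[\bL_\Theta^{-1};A_b^j\big]\le|\Theta|\,e^{-2br_{\cC}}\,\Exp\big[\bL_{\alpha-\gamma};A_b^j\big]\le|\Theta|\,e^{-2br_{\cC}}.
\]
Summing over $j$ in \eqref{eq:M}, we obtain
\[
\Pro(A_b)^2\le M_b(\Theta)\le J\,|\Theta|\,e^{-2br_{\cC}} .
\]
By Theorem~\ref{thm:rate}, the left side is $e^{-2br_*+o(b)}$, so $r_*\ge r_{\cC}$. The reverse inequality holds by definition. Thus $r_*=r_{\cC}$ and $b^{-1}\log M_b(\Theta)\to-2r_*$. Since $0<r_*<\infty$, the proposal is asymptotically efficient.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nec}}\label{app:nec}

\begin{proof}
Write $\beta=\beta^j$. For $\gamma\in\Theta$, the laws $\mu_\beta$ and $\mu_\gamma$ differ, so the Cauchy--Schwarz inequality is strict:
\[
\exp\Big(\Lambda\big(\tfrac{\beta+\gamma}2\big)-\tfrac12\Lambda(\gamma)\Big)=\Exp\Big[\sqrt{\bL_\beta(1)\,\bL_\gamma(1)}\Big]<1 .
\]
Since $\Lambda$ is continuous on its open domain and $\Theta$ is finite, there is $\eta>0$ such that
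\[
2\Lambda(\gamma')\le\Lambda(\gamma)\quad\text{for all }\gamma\in\Theta,\qquad\text{where }\gamma':=\tfrac12\big((1+\eta)\beta+\gamma\big).
\]
On $A_b^j$ we have $\beta\cdot S_{\tau_b^*}\ge br_*$, and therefore $\bL_{\gamma'}^2\ge e^{(1+\eta)br_*}\,\bL_\gamma$. By \eqref{eq:wald},
\[
\Exp\big[\bL_\Theta^{1/2};A_b^j\big]\le\sum_{\gamma\in\Theta}\Exp\big[\bL_\gamma^{1/2};A_b^j\big]\le|\Theta|\,e^{-(1+\eta)br_*/2}.
\]
Now apply H\"older's inequality, with exponents $3$ and $3/2$, to $1=\bL_\Theta^{-1/3}\,\bL_\Theta^{1/3}$ on $A_b^j$:
\[
\Pro(A_b^j)^3\le\Exp\big[\bL_\Theta^{-1};A_b^j\big]\,\Big(\Exp\big[\bL_\Theta^{1/2};A_b^j\big]\Big)^2\le M_b(\Theta)\,|\Theta|^2e^{-(1+\eta)br_*}.
\]
By Theorem~\ref{thm:rate}, the left side is $e^{-3br_*+o(b)}$. Since $r_*>0$, it follows that
\[
\liminf_{b\to\infty}\frac1b\log M_b(\Theta)\ge-(2-\eta)r_*>-2r_*.\qedhere
\]
\end{proof}

\end{document}
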